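\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[all,cmtip]{xy}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defin}[prop]{Definition}
\newtheorem{ese}[prop]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\sL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\sD}{\mathscr D}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\rss}{\mathrm{ss}}
\newcommand{\rsc}{\mathrm{sc}}
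\newcommand{\taut}{\mathrm{taut}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\un}{\underline}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\RPic}{RPic}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bil}{Bil}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\diag}{diag}

\title[Hecke modifications and line bundles]{Hecke modifications and line bundles on the stack of principal bundles on a family of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Fringuelli--Viviani description of the Picard group of the stack of $G$-bundles on a family of curves of positive genus, for $G$ reductive. One case of that description needs a correction when the family has a theta characteristic, and we determine the correction.
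\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the Picard group of the \emph{stack $\Bun_G(C/S)$ of $G$-bundles} on a family $\pi:C\to S$ of smooth projective curves of genus $g>0$. Here $G$ is a reductive group and $S$ is a regular and integral algebraic stack. We reprove the description of this group given by Fringuelli and Viviani \cite[Thms.~A and B]{FV24}. One case of it is \emph{false as stated} (Example \ref{E:counter}). We prove the statement whenever it is true, and we compute the discrepancy in the remaining cases.

For a single curve, the Picard group was found by Drezet--Narasimhan \cite{DN} for $\SL_r$, by Laszlo--Sorger \cite{LS}, Beauville--Laszlo--Sorger \cite{BLS} and others for semisimple groups, and by Biswas--Hoffmann \cite{BH} in general. Faltings \cite{Fa} treated simply connected groups on families with a section. The universal family over $\cM_{g,n}$ is studied in \cite{FV22,FV23}, and arbitrary families in \cite{FV24}.

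We write $\Bun_G^\delta$ for the component of $\Bun_G(C/S)$ indexed by $\delta\in\pi_1(G)$, and $\RPic$ for a Picard group modulo $\Pic(S)$.

\vspace{0.2cm}

Consider first a torus $T$, with cocharacter lattice $\Lambda(T)$ and character lattice $\Lambda^*(T)$. A character $\chi$ turns the universal $T$-bundle into a line bundle $\sL_\chi$ on $C\times_S\Bun_T^d$. The \emph{tautological subgroup} $\Pic^{\taut}\Bun_T^d$ is generated by $\Pic(S)$ and by the determinants of cohomology $d_\pi(\sL_\chi(M))$ with $M\in\Pic(C)$. It contains the Deligne pairings $\langle\sL_\chi(M),\sL_\psi(N)\rangle$.

\begin{thmA}[see \S\ref{s:torus}]\label{T:A}
Let $T$ be a torus and $d\in\Lambda(T)$.
\begin{enumerate}
\item There is an exact sequence, functorial in $S$ and $T$,
$$0\to\Lambda^*(T)\otimes\RPic(C/S)\xrightarrow{\ i\ }\RPic^{\taut}\Bun_T^d\xrightarrow{\ \gamma\ }\Bil^s(\Lambda(T))\to0,$$
where $i(\chi\otimes M)=\langle\sL_\chi,M\rangle$ and $\gamma(d_\pi(\sL_\chi(M)))=\chi\otimes\chi$.
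\item Suppose that the geometric generic fiber has $\End(J_{C_{\ov\eta}})=\bbZ$ and that $\Pic(C)\to\Pic_{C/S}(S)$ is onto. Then $\Pic\Bun_T^d=\Pic^{\taut}\Bun_T^d$.
\end{enumerate}
\end{thmA}

Now let $G$ be reductive, with maximal torus $\iota:T\hookrightarrow G$, Weyl group $W$, derived subgroup $\sD(G)$ and abelianization $\ab:G\to G^{\ab}$. Fix $\delta\in\pi_1(G)$, with image $\delta^{\ab}\in\pi_1(G^{\ab})$, and a lift $d\in\Lambda(T)$. Define $\tau_T:\Sym^2\Lambda^*(T)\to\Pic\Bun_T^d$ by $\tau_T(\chi\cdot\psi)=\langle\sL_\chi,\sL_\psi\rangle$. The \emph{transgression map} $\tau_G$ of \cite{FV22} is the lift of $\tau_T$ to $\Bun_G^\delta$, defined on the $W$-invariants. It fits in the square
\begin{equation}\label{E:square}
\xymatrix{
\Sym^2\Lambda^*(G^{\ab})\ar@{^{(}->}[r]\ar[d]_{\tau_{G^{\ab}}}&(\Sym^2\Lambda^*(T))^W\ar[d]^{\tau_G}\\
\Pic\Bun_{G^{\ab}}^{\delta^{\ab}}\ar[r]^{\ab^*}&\Pic\Bun_G^\delta .}
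\end{equation}
Let $\Lambda_\sD$ and $\Lambda_{\rss}$ be the cocharacter lattices of $\sD(G)$ and of the quotient of $G$ by its radical. Set
$$\Pi(G):=\frac{\{b\in\Bil^s(\Lambda(T))^W:\ b\text{ is even on the coroot lattice}\}}{\{b\in\Bil^s(\Lambda(T))^W:\ b\text{ is even on }\Lambda_\sD\}}.$$
This is a finite group killed by $2$. It vanishes if $\pi_1(\sD(G))$ has odd order.

\begin{thmA}[see \S\ref{s:reductive}]\label{T:B}
\noindent
\begin{enumerate}[(a)]
\item If $\sD(G)$ is simply connected, then \eqref{E:square} is a push-out.
\item Suppose that $\End(J_{C_{\ov\eta}})=\bbZ$, that $\Pic(C)\to\Pic_{C/S}(S)$ is onto, and that the degree zero part $\RPic^0(C/S)$ is torsion-free. If $\omega_{C/S}$ is not divisible by $2$ in $\RPic(C/S)$, then \eqref{E:square} is a push-out. Otherwise, the push-out injects into $\Pic\Bun_G^\delta$ with cokernel $\Pi(G)$.
\end{enumerate}
Whenever \eqref{E:square} is a push-out, there is an exact sequence, functorial in $S$ and $G$,
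$$0\to\Pic\Bun_{G^{\ab}}^{\delta^{\ab}}\xrightarrow{\ab^*}\Pic\Bun_G^\delta\to\Bil^{s,\mathrm{ev}}(\Lambda_\sD|\Lambda_{\rss})^W\to0.$$
Its last term consists of the even invariant forms on $\Lambda_\sD$ that are integral on $\Lambda_\sD\times\Lambda_{\rss}$.
\end{thmA}

These statements compare with \cite{FV24} as follows:
\begin{itemize}
\item Theorems \ref{T:A} and \ref{T:B}(a) are those of \cite{FV24}, where $S$ is also assumed to be a quotient stack.
\item Under the three hypotheses of (b), \cite[Thm.~B]{FV24} asserts that \eqref{E:square} is always a push-out. This fails exactly when $\omega_{C/S}$ is divisible by $2$ and $\Pi(G)\neq0$, for instance for $\PGL_2$ on the Weierstrass family.
\item The results of \cite{FV24} on genus zero and on the rigidification by the center are not discussed here.
\end{itemize}

\vspace{0.2cm}

The proofs rest on one invariant. Let $N$ be a line bundle on $\Bun_T^d$, let $\lambda\in\Lambda(T)$, and let $E$ be a $T$-bundle of degree $d-\lambda$. Pulling $N$ back along the Hecke modifications $x\mapsto E(\lambda x)$ gives a line bundle $\phi_\lambda(N)(E)$ on the curve. These line bundles determine $N$ modulo $\Pic(S)$, and Theorem \ref{T:A} follows. If $N$ comes from $\Bun_G^\delta$ and $\alpha$ is a root, then $\phi_{\alpha^\vee}(N)$ can be read off from a projective line joining $E$ to $E(\alpha^\vee x)$ in $\Bun_G^\delta$. This leads to the next result, which needs no hypothesis on the family or on the group, and which reduces Theorem \ref{T:B} to linear algebra.

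\begin{thmA}[see \S\ref{s:reductive}]\label{T:C}
The restriction $\iota^*:\Pic\Bun_G^\delta\to\Pic\Bun_T^d$ is injective. A line bundle $N$ lies in its image if and only if, for every simple root $\alpha$, there is an integer $n_\alpha$ such that
\begin{equation}\label{E:adm}
\phi_{\alpha^\vee}(N)(E)=n_\alpha\,(E_\alpha-\omega_{C/S})\quad\text{for all }E,
\end{equation}
where $E_\alpha$ is the line bundle associated with $E$ and $\alpha$.
\end{thmA}

The argument in \cite{FV24} uses the full computation for a single curve \cite{BH}, the case of the universal family \cite{FV22,FV23}, the injectivity of $\iota^*$ from \cite{FV22}, and a determination of Weyl group invariants. We use none of these. Apart from generalities on Jacobians and on $\Bun_G$, we quote only the standard results in Fact \ref{F:loop} and the existence of $\tau_G$ (Fact \ref{F:tau}). The latter is needed to state Theorem \ref{T:B} and, as in \cite{FV24}, it is not reproved.

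Several ideas come from earlier work:
\begin{itemize}
\item The invariant $\phi_\lambda$ is a relative form of the $\theta$-data of Beilinson--Drinfeld \cite[\S3.10]{BD}, used on $\Bun_T$ by Lysenko \cite{Lys}. Theorem \ref{T:C} is analogous to the classification of factorization line bundles by Tao--Zhao \cite{TZ}.
\item Restricting to $T$ and passing to a cover with simply connected derived subgroup follows \cite{BLS,BH}.
\item Proposition \ref{P:level0} adapts the descent from the affine Grassmannian in \cite{LS,Fa}, with an abstract group in place of an ind-group.
\item The link between odd forms and theta characteristics is known from the Pfaffian line bundles of \cite{LS,BLS}, and it is studied systematically by Zhao \cite{Zhao}.
\end{itemize}

\subsection*{Notations}
The ground field $k$ is algebraically closed, of any characteristic. Algebraic stacks are quasi-separated and locally of finite type over $k$, so $S$ is smooth. Picard groups are written additively. A \emph{form} on a lattice is an integral symmetric bilinear form, and $\Bil^s$ is the group of forms. We identify $\Sym^2\Lambda^*(T)$ with the group of even forms through $\chi\cdot\psi\mapsto\chi\otimes\psi+\psi\otimes\chi$.

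\section{Preliminaries}

\subsection{Families of curves}\label{s:curves}

Put $P:=\Pic_{C/S}$. It is representable and separated over $S$, and $R:=\RPic(C/S)$ is a subgroup of $P(S)$ \cite[Ch.~8]{BLR}. Let $\omega\in R$ be the class of $\omega_{C/S}$.

\begin{rmk}\label{R:generic}
Let $X\to S$ be smooth and surjective with connected geometric fibers, so that $X$ is integral. Two $S$-morphisms $X\to P$ that agree at the geometric points over $\ov\eta$ are equal, because $P\to S$ is separated. Apply this to $X\times_SX$ and use smooth descent: an $S$-morphism $X\to P$ that is constant on $X_{\ov\eta}$ comes from an element of $P(S)$.
\end{rmk}

Let $J$ be the Jacobian of a geometric fiber $C_s$. Recall from \cite{Mil} that the Abel--Jacobi map induces an isomorphism $\Pic^0(J)\cong\Pic^0(C_s)$. Recall also that $\Pic^0$ of an abelian variety consists of the translation invariant line bundles and is compatible with products. Since $g>0$, the map $x\mapsto m[x]$ from $C_s$ to $\Pic(C_s)$ is constant only for $m=0$.

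We will use the see-saw principle in the following form.

\begin{lem}\label{L:seesaw}
Let $f:X\to Y$ be a smooth surjective morphism of smooth algebraic stacks. Assume that every regular function on a geometric fiber is constant. Then $f^*:\Pic Y\to\Pic X$ is injective, and its image consists of the line bundles that are trivial on all geometric fibers.
\end{lem}
\begin{proof}
By smooth descent it suffices to show, for $Y$ an integral affine scheme, that $\cO(X)=\cO(Y)$ and that a fiberwise trivial line bundle $L$ is a pull-back. The fibers of $f$ are geometrically integral. On the generic fiber $X_0$, the space of sections of a line bundle commutes with field extensions, since it is the intersection of the spaces of sections over the non-empty quasi-compact open substacks. Hence $\cO(X_0)=k(Y)$, and $L$ has a nowhere vanishing section $\sigma$ on $X_0$. An element of $k(Y)$ that is regular on $X$ is regular on $Y$, by faithful flatness. Each prime divisor of $X$ that misses $X_0$ is the preimage of a prime divisor of $Y$, so the divisor of $\sigma$ is a pull-back.
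\end{proof}

\subsection{Reductive groups}\label{s:groups}

Reductive groups are smooth and connected. Write $\Lambda=\Lambda(T)$. Then $\Lambda/\Lambda_\sD=\Lambda(G^{\ab})$. The coroot lattice has finite index in $\Lambda_\sD$, with equality if and only if $\sD(G)$ is simply connected. From $s_\alpha(\mu)=\mu-\alpha(\mu)\alpha^\vee$ one gets, for a form $b$ on $\Lambda$,
\begin{equation}\label{E:inv}
b\text{ is $W$-invariant}\iff b(\alpha^\vee,-)\in\bbQ\,\alpha\ \text{ for every simple root }\alpha.
\end{equation}
In this case $b(\alpha^\vee,-)=\tfrac12b(\alpha^\vee,\alpha^\vee)\,\alpha$.

\begin{lem}\label{L:forms}
\noindent
\begin{enumerate}
\item Let $c:\Lambda_\sD\times\Lambda\to\bbZ$ be bilinear, restrict to an even form on $\Lambda_\sD$, and satisfy $c(\alpha^\vee,-)\in\bbQ\,\alpha$ for every simple root $\alpha$. Then $c$ extends to an even invariant form on $\Lambda$.
\item Restriction to $\Lambda_\sD$ identifies the cokernel of the top arrow of \eqref{E:square} with $\Bil^{s,\mathrm{ev}}(\Lambda_\sD|\Lambda_{\rss})^W$.
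\end{enumerate}
\end{lem}
\begin{proof}
Part (1): write $\Lambda=\Lambda_\sD\oplus\Lambda'$. Extend $c$ by symmetry and by zero on $\Lambda'\times\Lambda'$, and apply \eqref{E:inv}.

Part (2): the lattice $\Lambda_{\rss}$ is the image of $\Lambda$ under the projection $\mu\mapsto\mu^{\rss}$ to $\Lambda_\sD\otimes\bbQ$ along the common kernel of the roots. By \eqref{E:inv}, an invariant form satisfies $b(\lambda,\mu)=b(\lambda,\mu^{\rss})$ for $\lambda\in\Lambda_\sD$. So restriction lands in the stated group, and its kernel consists of the even forms on $\Lambda/\Lambda_\sD$. For surjectivity, apply (1) to $c(\lambda,\mu):=b(\lambda,\mu^{\rss})$.
\end{proof}

Let $\rho:G^{\rsc}\to\sD(G)$ be the simply connected cover. The torus $T$ acts on $G^{\rsc}$ through the adjoint group, and we get a surjection
\begin{equation}\label{E:cover}
\wt G:=G^{\rsc}\rtimes T\longrightarrow G,\qquad(h,t)\mapsto\rho(h)t.
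\end{equation}
Its kernel is a central torus, isomorphic to $\rho^{-1}(T)$. The group $\wt G$ is reductive, with $\sD(\wt G)=G^{\rsc}$.

\subsection{The stack of $G$-bundles}

The stack $\Bun_G^\delta$ is algebraic, and it is smooth and surjective over $S$ with connected geometric fibers (see \cite{DS} and \cite[\S3]{FV22}). A smooth homomorphism $G'\to G$ induces a smooth morphism $\Bun_{G'}\to\Bun_G$, because coherent $H^2$ vanishes on a curve.

\begin{fact}\label{F:loop}
Let $K$ be an algebraically closed field and $H$ a semisimple simply connected group over $K$.
\begin{enumerate}
\item \textup{(\cite{Fa}; see also \cite[\S\S1--2]{Zhu})} If $H$ is almost simple, its affine Grassmannian $\Gr_H$ is the directed union of its Schubert varieties, which are integral, projective and rational. The group $\Pic\Gr_H$ is infinite cyclic, with an ample generator.
\item \textup{(\cite[Thm.~3]{DS} for constant groups, \cite{Hei} in general)} Let $\cH$ be a group scheme on a smooth projective $K$-curve $C_0$, locally isomorphic to $H\times C_0$. Let $x\in C_0(K)$ and let $V$ be a $K$-scheme of finite type. Every $\cH$-torsor on $C_0\times V$ is trivial on $(C_0\smallsetminus\{x\})\times V'$ for some \'etale cover $V'\to V$.
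\item \textup{(\cite{St})} For every field $F\supseteq K$, the abstract group $H(F)$ is perfect.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Thm.~C(1), Rmk.~5.2.2]{FV22}}]\label{F:tau}
There is a homomorphism $\tau_G:(\Sym^2\Lambda^*(T))^W\to\Pic\Bun_G^\delta$, functorial in $S$ and $G$, with $\iota^*\tau_G(b)=\tau_T(b)$.
\end{fact}

This map is constructed over $\cM_g$ and pulled back to $S$.

\section{The Picard group of $\Bun_G^\delta(C/S)$}

\subsection{Hecke modifications}\label{s:hecke}

Let $\lambda$ be a central cocharacter of $G$. For a $G$-bundle $E$ and a point $x$ of the curve, let $E(\lambda x)$ be the twist of $E$ by $\lambda_*\cO(x)$.

\begin{defin}
Let $L\in\Pic\Bun_G^\delta$. Its pull-back along
$$C\times_S\Bun_G^{\delta-\lambda}\to\Bun_G^\delta,\qquad(x,E)\mapsto E(\lambda x),$$
is a family of line bundles on the fibers of $\pi$. We denote its classifying $S$-morphism by
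$$\phi_\lambda(L):\Bun_G^{\delta-\lambda}\to P.$$
\end{defin}

The invariant $\phi_\lambda(L)$ is additive in $L$ and vanishes on $\Pic(S)$.

Let $G=T$ be a torus, and write $E_\chi$ for the line bundle associated with $E$ and $\chi$. Since $g>0$, the map $E\mapsto E_\chi$ is constant on a geometric fiber of $\Bun_T^d\to S$ only if $\chi=0$. For a line bundle $A$ on the curve, the quotient $A(jx)/A((j-1)x)$ is the fiber of $A-j\omega$ at $x$. This also holds in families, with $x$ replaced by the diagonal. Summing over $j$ gives, for $n=\chi(\lambda)$ of either sign,
\begin{equation}\label{E:det}
\phi_\lambda\big(d_\pi(\sL_\chi(M))\big)(E)=n(E_\chi+M)-\tfrac12n(n+1)\,\omega.
\end{equation}
Since $\langle A,B\rangle=d_\pi(A\otimes B)-d_\pi(A)-d_\pi(B)+d_\pi(\cO)$, it follows that
\begin{equation}\label{E:del}
\phi_\lambda\big(\langle\sL_\chi,M\rangle\big)(E)=\chi(\lambda)M,\qquad
\phi_\lambda(\tau_T(b))(E)=E_{b(\lambda,-)}-\tfrac12b(\lambda,\lambda)\,\omega.
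\end{equation}

The invariants $\phi_\lambda$ detect descent along a central torus.

\begin{prop}\label{P:central}
Let $G'$ be reductive, let $Z\subseteq G'$ be a central torus, and put $G=G'/Z$. Let $\delta'\in\pi_1(G')$ lift $\delta$, and let $\lambda_1,\dots,\lambda_r$ be a basis of $\Lambda(Z)$. The pull-back $\Pic\Bun_G^\delta\to\Pic\Bun_{G'}^{\delta'}$ is injective. If $L$ is in its image, then $\phi_\lambda(L)=0$ for all $\lambda\in\Lambda(Z)$. Conversely, $L$ is in its image if $\phi_{\lambda_j}(L)=0$ for all $j$.
\end{prop}
\begin{proof}
The $G$-bundle induced by $E(\lambda x)$ does not depend on $x$, so $\phi_\lambda$ vanishes on pull-backs.

For the other assertions we apply Lemma \ref{L:seesaw} to $\Bun_{G'}^{\delta'}\to\Bun_G^\delta$. We have $H^2(C_s,Z)=0$, and the sequence $0\to\Lambda(Z)\to\pi_1(G')\to\pi_1(G)\to0$ is exact. Hence each geometric fiber is non-empty, and twisting one of its points identifies it with $\Bun_Z^0(C_s)$. A point $p\in C_s$ gives an isomorphism $\Bun^0_Z(C_s)\cong J^r\times BZ$, so regular functions on the fiber are constant.

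Suppose that $\phi_{\lambda_j}(L)=0$ for all $j$. On the fiber, $L$ is the exterior product of some $L_0\in\Pic(J^r)$ and a character $\chi$ of $Z$. Let $a_j:C_s\to J^r$ be the Abel--Jacobi map, based at $p$, into the $j$-th factor, and let $t_\xi$ be the translation by $\xi\in J^r$. The hypothesis says that
$$a_j^*t_\xi^*L_0+\chi(\lambda_j)[p]=0\qquad\text{for all $j$ and all }\xi.$$
Thus $t_\xi^*L_0-L_0$ is killed by the isomorphism $(a_j^*)_j:\Pic^0(J^r)\to\Pic^0(C_s)^r$. So $L_0$ is translation invariant, that is, $L_0\in\Pic^0(J^r)$. Taking degrees gives $\chi=0$. Then $a_j^*L_0=0$ for all $j$, whence $L_0=0$.
\end{proof}

They also satisfy a symmetry relation.

\begin{lem}\label{L:sym}
Let $N\in\Pic\Bun_T^d$. Suppose that $\phi_\lambda(N)(E)-E_\chi$ and $\phi_\mu(N)(E)-E_\psi$ are independent of $E$ over $\ov\eta$. Then $\chi(\mu)=\psi(\lambda)$.
\end{lem}
\begin{proof}
Fix $E$ of degree $d-\lambda-\mu$ on $C_{\ov\eta}$. Pull $N$ back to $C_{\ov\eta}\times C_{\ov\eta}$ along $(x,y)\mapsto E(\lambda x+\mu y)$, and subtract $\chi(\mu)$ times the diagonal. The restriction of the result to $C_{\ov\eta}\times\{y\}$ does not depend on $y$, so the result is an exterior product by the see-saw principle. Its restriction to $\{x\}\times C_{\ov\eta}$ is therefore independent of $x$. That restriction is $(\psi(\lambda)-\chi(\mu))[x]$ plus a constant.
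\end{proof}

\subsection{The case of a torus}\label{s:torus}

Let $N\in\Pic^{\taut}\Bun_T^d$. There are a form $b$ on $\Lambda(T)$ and a function $\theta:\Lambda(T)\to R$ such that
\begin{equation}\label{E:theta}
\phi_\lambda(N)(E)=E_{b(\lambda,-)}+\theta(\lambda),\qquad\text{and}\qquad\lambda\mapsto2\theta(\lambda)+b(\lambda,\lambda)\,\omega\ \text{ is linear}.
\end{equation}
Indeed, by \eqref{E:det} this holds for the generator $d_\pi(\sL_\chi(M))$, with $b=\chi\otimes\chi$ and with linear map $\lambda\mapsto\chi(\lambda)(2M-\omega)$. The pair $(b,\theta)$ is unique because $g>0$. We set $\gamma(N):=b$.

\begin{proof}[Proof of Theorem \ref{T:A}]
Fix a basis $e_1,\dots,e_r$ of $\Lambda(T)$, with dual basis $e_1^*,\dots,e_r^*$. By \eqref{E:del} and Proposition \ref{P:central}, applied to $Z=G'=T$, every line bundle $N$ satisfies
\begin{equation}\label{E:const}
\phi_{e_j}(N)=M_j\in R\ \text{ for all }j\iff N\equiv\sum\nolimits_j\langle\sL_{e_j^*},M_j\rangle\mod\Pic(S).
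\end{equation}

Part (1): by \eqref{E:const} and the bilinearity of the Deligne pairing, $i$ is well defined and injective, with image $\ker\gamma$. The map $\gamma$ is onto because the forms $\chi\otimes\chi$ generate $\Bil^s(\Lambda(T))$. Functoriality is clear from the formulas for $i$ and $\gamma$.

Part (2): let $N$ be any line bundle. Over $\ov\eta$, the morphism $\phi_{e_j}(N)$ factors through the coarse space $J^r$. By rigidity it is a translate of a homomorphism $J^r\to J$. Since $\End(J)=\bbZ$, there is a character $\chi_j$ such that $\phi_{e_j}(N)(E)-E_{\chi_j}$ is constant over $\ov\eta$. By Lemma \ref{L:sym}, the matrix $(\chi_j(e_l))$ is symmetric. After subtracting a tautological line bundle with this form, we may assume that all $\chi_j$ vanish. Remark \ref{R:generic} now gives $\phi_{e_j}(N)\in P(S)=R$, and $N$ is tautological by \eqref{E:const}.
\end{proof}

\subsection{The case of a reductive group}\label{s:reductive}

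Call $N\in\Pic\Bun_T^d$ \emph{admissible} if it satisfies \eqref{E:adm} for every simple root $\alpha$. The integers $n_\alpha=n_\alpha(N)$ are then unique, since $g>0$.

\begin{prop}\label{P:line}
For every $L\in\Pic\Bun_G^\delta$, the line bundle $\iota^*L$ is admissible.
\end{prop}
\begin{proof}
Let $\varphi_\alpha:\SL_2\to G$ be the homomorphism attached to $\alpha$. It intertwines conjugation by $\diag(\alpha(t),1)$ with conjugation by $t\in T$. Hence there is a homomorphism
$$\{(A,t)\in\GL_2\times T:\det A=\alpha(t)\}\longrightarrow G,\qquad(A,t)\mapsto\varphi_\alpha\big(A\cdot\diag(\alpha(t),1)^{-1}\big)\,t.$$
Thus a $T$-bundle $E$ and a rank two vector bundle $V$, with an isomorphism $\det V\cong E_\alpha$, define a $G$-bundle. For $V_0=E_\alpha\oplus\cO$ this is the bundle induced by $E$. For $V_\infty=E_\alpha(x)\oplus\cO(-x)$ it is the bundle induced by $E(\alpha^\vee x)$.

Both $V_0$ and $V_\infty$ belong to the projective line $\ell_\alpha(x,E)$ of sheaves $V$ with
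$$E_\alpha\oplus\cO(-x)\ \subsetneq\ V\ \subsetneq\ E_\alpha(x)\oplus\cO.$$
These sheaves have determinant $E_\alpha$ canonically, and they correspond to the lines in $E_\alpha(x)|_x\oplus\cO|_x$. Let $(x,E)$ vary in the connected stack $Y=C\times_S\Bun_T^{d-\alpha^\vee}$, and put $B=\sL_\alpha-\omega\in\Pic Y$. We obtain a morphism
$$\bbP_Y(B\oplus\cO)\longrightarrow\Bun_G^\delta.$$
Modulo $\Pic Y$, the pull-back of $L$ is $n_\alpha$ times the tautological subbundle $\cO(-1)$, for some integer $n_\alpha$. This subbundle restricts to $B$ on the section $V_\infty$ and to $\cO$ on the section $V_0$. So the restrictions of $L$ to the two sections differ by $n_\alpha B$. The restriction to $V_\infty$ defines $\phi_{\alpha^\vee}(\iota^*L)$, and the restriction to $V_0$ is pulled back from $\Bun_T^{d-\alpha^\vee}$. This proves \eqref{E:adm}.
\end{proof}

The proof shows that $L$ has degree $-n_\alpha(\iota^*L)$ on every line $\ell_\alpha(x,E)$.

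\begin{prop}\label{P:level0}
Assume that $H=\sD(G)$ is simply connected. Let $X$ be a geometric fiber of $\Bun_G^\delta\to\Bun_{G^{\ab}}^{\delta^{\ab}}$, lying over $s\in S(K)$.
\begin{enumerate}
\item $X$ meets the image of $\Bun_T^d$, and every morphism from $X$ to $\mathbb A^1$ or to $P_s$ is constant.
\item If $L\in\Pic\Bun_G^\delta$ and $n_\alpha(\iota^*L)=0$ for all simple roots $\alpha$, then $L$ is trivial on $X$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $T\to G^{\ab}$ splits, $X$ has a point induced by a $T$-bundle $E_0$ of degree $d$. Since $\pi_1(G)=\pi_1(G^{\ab})$, this point identifies $X$ with the smooth stack of all torsors under $\cH=E_0\times^TH$. The group scheme $\cH$ is Zariski locally isomorphic to $H\times C_s$.

For a finite non-empty set $\Sigma\subset C_s(K)$, let $\Gr_\Sigma$ classify the pairs $(\cE,e)$, where $\cE$ is an $\cH$-torsor and $e$ is a section of $\cE$ off $\Sigma$. By formal gluing, $\Gr_\Sigma$ is a product of affine Grassmannians, one for each point of $\Sigma$ and each almost simple factor of $H$. By Fact \ref{F:loop}(1), it is a directed union of rational projective varieties. By Fact \ref{F:loop}(2), some smooth atlas $U\to X$ lifts to $\Gr_\Sigma$. Part (1) follows. We prove part (2) in two steps.

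\un{Step 1:} $L$ is trivial on $\Gr_\Sigma$.

Let $x\in\Sigma$, and let $\alpha$ be a simple root of an almost simple factor $H'$ of $H$. The line $\ell_\alpha(x,E_0(-\alpha^\vee x))$ consists of modifications of $E_0$ at $x$ by $\varphi_\alpha(\SL_2)$. It therefore maps to the factor of $\Gr_\Sigma$ indexed by $(x,H')$. This map is non-constant, since $E_0$ and $E_0(-\alpha^\vee x)$ are distinct modifications. The degree of $L$ on this curve is zero, and it remains zero as the other coordinates vary. By Fact \ref{F:loop}(1), $L$ is trivial on every slice parallel to a factor. By the see-saw principle, it is trivial on each product of Schubert varieties.

Fix a non-zero vector in the fiber $L_{E_0}$, and normalize these trivializations to take this value at the base point. They are then unique, so they glue to a trivialization $\sigma$ of $L$ on $\Gr_\Sigma$, which is compatible with enlarging $\Sigma$.

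\un{Step 2:} $\sigma$ descends to $X$.

Put $F=K(C_s)$. Step 1 gives a vector $\sigma(\cE,e)\in L_\cE$ for every $\cE\in X(K)$ and every $e\in\cE(F)$. An element $h\in\cH(F)\cong H(F)$ acts on $\Gr_\Sigma$ over $X$ as soon as it is regular off $\Sigma$. The ratio $\sigma(\cE,eh)/\sigma(\cE,e)$ is a regular function on each such $\Gr_\Sigma$, hence a constant $c(h)$. The map $c:H(F)\to K^*$ is a homomorphism, so it is trivial by Fact \ref{F:loop}(3).

Thus $\sigma(\cE,e)$ does not depend on $e$. It is then compatible with isomorphisms of torsors, since these transport generic sections. Pull $\sigma$ back to the atlas $U$. Its two pull-backs to $U\times_XU$ agree at all $K$-points, hence they agree, because $U\times_XU$ is smooth. So $\sigma$ descends to a trivialization of $L$ on $X$.
\end{proof}

Let $\Adm\subseteq\Pic\Bun_T^d$ be the group of admissible line bundles. By Proposition \ref{P:central}, we may regard $\Pic\Bun_{G^{\ab}}^{\delta^{\ab}}$ as the subgroup of $\Pic\Bun_T^d$ on which $\phi_\lambda$ vanishes for all $\lambda\in\Lambda_\sD$, or equivalently for $\lambda$ in a basis of $\Lambda_\sD$. Put
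$$Q:=\Pic\Bun_{G^{\ab}}^{\delta^{\ab}}+\tau_T\big((\Sym^2\Lambda^*(T))^W\big).$$
Fact \ref{F:tau} and Proposition \ref{P:line} give $Q\subseteq\operatorname{Im}(\iota^*)\subseteq\Adm$.

\begin{proof}[Proof of Theorem \ref{T:C}]
We distinguish two cases.

\un{Case I:} $\sD(G)$ is simply connected. We show that $\iota^*$ is injective and that $Q=\Adm$.

Suppose that $\iota^*L=0$. By Proposition \ref{P:level0} and Lemma \ref{L:seesaw}, we have $L=\ab^*M$ for some $M$. Then $M$ pulls back to zero on $\Bun_T^d$, so $M=0$ by Proposition \ref{P:central}.

Now let $N\in\Adm$. The simple coroots form a basis of $\Lambda_\sD$, so $c(\alpha^\vee,-):=n_\alpha\alpha$ defines a pairing $c:\Lambda_\sD\times\Lambda\to\bbZ$. It is symmetric on $\Lambda_\sD$ by Lemma \ref{L:sym}, and it is even there because $c(\alpha^\vee,\alpha^\vee)=2n_\alpha$. Extend it to an even invariant form $b$ by Lemma \ref{L:forms}(1). By \eqref{E:del}, $\phi_{\alpha^\vee}(N-\tau_T(b))=0$ for every simple root $\alpha$. Hence $N\in Q$.

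\un{Case II:} $G$ is arbitrary.

Let $\wt G\to G$ be the cover \eqref{E:cover}, with kernel $Z$. Let $\wt T$ be the preimage of $T$, and let $\wt d$ be a lift of $d$, with class $\wt\delta\in\pi_1(\wt G)$. Consider the commutative square
$$\xymatrix{
\Pic\Bun_G^\delta\ar[r]^{\iota^*}\ar@{^{(}->}[d]&\Pic\Bun_T^d\ar@{^{(}->}[d]\\
\Pic\Bun_{\wt G}^{\wt\delta}\ar@{^{(}->}[r]&\Pic\Bun_{\wt T}^{\wt d}.}$$
The vertical arrows are injective by Proposition \ref{P:central}, and the bottom one by Case I. So $\iota^*$ is injective.

If $N$ is admissible, so is its pull-back $\wt N$. By Case I, $\wt N$ is the restriction of some $\wt L\in\Pic\Bun_{\wt G}^{\wt\delta}$. Let $\lambda\in\Lambda(Z)$. The morphism $\phi_\lambda(\wt L)$ restricts to $\phi_\lambda(\wt N)=0$ on $\Bun_{\wt T}^{\wt d-\lambda}$. By Proposition \ref{P:level0}(1) it vanishes at all geometric points, so it is zero by Remark \ref{R:generic}. By Proposition \ref{P:central}, $\wt L$ descends to some $L\in\Pic\Bun_G^\delta$. The square shows that $\iota^*L=N$.
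\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
Identify $\Pic\Bun_G^\delta$ with $\Adm$ by Theorem \ref{T:C}. Then \eqref{E:square} commutes and $\ab^*$ is injective. If $\tau_T(b)$ lies in $\Pic\Bun_{G^{\ab}}^{\delta^{\ab}}$, then $b(\Lambda_\sD,\Lambda)=0$ by \eqref{E:del}, that is, $b\in\Sym^2\Lambda^*(G^{\ab})$. Hence the push-out maps isomorphically onto $Q$. When $Q=\Adm$, the exact sequence follows from Lemma \ref{L:forms}(2), and it is functorial because \eqref{E:square} is. It remains to compute $\Adm/Q$.

Part (a): we showed in Case I above that $Q=\Adm$.

Part (b): the group $R$ is torsion-free, because $\RPic^0(C/S)$ is. By Theorem \ref{T:A}(2), every line bundle $N$ has invariants $(b,\theta)$ as in \eqref{E:theta}. It is admissible if and only if there are integers $n_\alpha$ with
\begin{equation}\label{E:adm2}
b(\alpha^\vee,-)=n_\alpha\alpha\quad\text{and}\quad\theta(\alpha^\vee)=-n_\alpha\omega\qquad\text{for all simple roots }\alpha.
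\end{equation}
By \eqref{E:inv}, the first condition says that $b$ is invariant and even on the coroot lattice. The forms of the elements of $Q$ are even on $\Lambda_\sD$. So $\gamma$ induces a homomorphism $\ov\gamma:\Adm/Q\to\Pi(G)$. For admissible $N$, the linear map in \eqref{E:theta} vanishes on the simple coroots. Since $R$ is torsion-free, it vanishes on $\Lambda_\sD$:
\begin{equation}\label{E:half}
2\theta(\lambda)=-b(\lambda,\lambda)\,\omega\qquad\text{for all }\lambda\in\Lambda_\sD.
\end{equation}
The following three assertions finish the proof.

$\bullet$ \emph{$\ov\gamma$ is injective.} Suppose that $b$ is even on $\Lambda_\sD$. By Lemma \ref{L:forms}(1), some even invariant form $b'$ agrees with $b$ on $\Lambda_\sD\times\Lambda$. Dividing \eqref{E:half} by $2$ and using \eqref{E:del}, we get $\phi_\lambda(N-\tau_T(b'))=0$ for all $\lambda\in\Lambda_\sD$. So $N\in Q$.

$\bullet$ \emph{If $\omega\notin2R$, then $\ov\gamma=0$.} Indeed, \eqref{E:half} forces $b(\lambda,\lambda)$ to be even for $\lambda\in\Lambda_\sD$.

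$\bullet$ \emph{If $\omega=2\kappa$ with $\kappa\in R$, then $\ov\gamma$ is onto.} Let $b$ be invariant and even on the coroot lattice. Write $b=\sum_jm_j\,\chi_j\otimes\chi_j$ and put $N=\sum_jm_j\,d_\pi(\sL_{\chi_j}(\kappa))$. By \eqref{E:det}, $N$ has form $b$ and $\theta(\lambda)=-b(\lambda,\lambda)\kappa$. So \eqref{E:adm2} holds.
\end{proof}

We end by showing that the exceptional case of Theorem \ref{T:B}(b) occurs.

\begin{ese}\label{E:counter}
Let $k=\mathbb C$, and let $C/S$ be the family of plane cubics $y^2=x^3+ux+v$ over $S=\{4u^3+27v^2\neq0\}\subset\mathbb A^2$. It satisfies the three hypotheses of (b):
\begin{itemize}
\item The generic $j$-invariant is transcendental, so $\End(J_{C_{\ov\eta}})=\bbZ$.
\item The family has a section, so $R=P(S)$.
\item The monodromy group $\SL_2(\bbZ)$ fixes no non-zero element of $(\bbQ/\bbZ)^2$, so $\RPic^0(C/S)$ is torsion-free.
\end{itemize}
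Moreover $\omega=2\kappa$ with $\kappa=0$. For $G=\PGL_2$ we have $\Lambda^*(T)=\bbZ\alpha$. The invariant form $\alpha\otimes\alpha$ takes the value $4$ on $\alpha^\vee$ and the value $1$ on a generator of $\Lambda(T)$. Thus $\Pi(G)=\bbZ/2\bbZ$, and \eqref{E:square} is not a push-out.

The missing line bundle can be exhibited without Theorem \ref{T:C}, on any family with $\omega=2\kappa$. On $\Bun_{\GL_2}$, with universal bundle $V$, consider
$$L=2\,d_\pi(V\otimes\kappa)-d_\pi(\det V\otimes\kappa).$$
Let $\lambda$ be the cocharacter $t\mapsto t\cdot\mathrm{Id}$. The computation that gave \eqref{E:det} yields
$$\phi_\lambda(L)(V)=2(\det V+2\kappa-2\omega)-(2\det V+2\kappa-3\omega)=0.$$
By Proposition \ref{P:central}, $L$ descends to $\Bun_{\PGL_2}^\delta$. If $\epsilon_1,\epsilon_2$ are the diagonal characters of $\GL_2$, the form of $L$ is
$$2(\epsilon_1\otimes\epsilon_1+\epsilon_2\otimes\epsilon_2)-(\epsilon_1+\epsilon_2)\otimes(\epsilon_1+\epsilon_2)=\alpha\otimes\alpha.$$
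This form is odd, while for $\PGL_2$ the elements of $Q$ have even forms.
\end{ese}

\begin{rmk}
The proof in \cite{FV24} identifies $Q$ with the $W$-invariant part of $\Pic\Bun_T^d$. This step fails in the example: the class $d_\pi(\sL_\alpha(\kappa))$ is invariant by Serre duality, but it does not lie in $Q$. Since $\omega=0$ in $R$ for every family of genus one, the genus one case of \cite[Thm.~C(2)]{FV22} needs the same correction. Fact \ref{F:tau} is not affected.
\end{rmk}

\end{document}
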